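\documentclass[12pt]{amsart}

\title{A short proof that $\mathrm{HOA}=\mathrm{HOD}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OA}{\mathrm{OA}}
\newcommand{\HOA}{\mathrm{HOA}}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\E}{\mathrel{E}}

\begin{document}

\begin{abstract}
Hamkins and Leahy proved that every hereditarily ordinal algebraic set is
hereditarily ordinal definable. We give a simpler proof: such a set is the
intersection of a smallest ordinal definable family to which it belongs. The
argument needs no ordering of $\HOD$ or of its subsets, and it also shows that
every well-founded extensional structure whose elements are all algebraic is
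pointwise definable.
\end{abstract}

\maketitle

\thispagestyle{empty}

\noindent
The purpose of this note is to simplify the proof of the theorem $\HOA=\HOD$ of
Hamkins and Leahy \cite[theorem 1]{HL16}. The problem is to recover a set $a$,
whose elements are ordinal definable, from a finite ordinal definable family $A$
containing it. Their solution is to construct a definable linear order and locate
$a$ by its position in $A$. We shall see that if $A$ is taken as small as
possible, then $a$ is just $\bigcap A$. After proving this, we carry the argument
over to arbitrary extensional structures and then deduce their theorem on
algebraic models of $\ZF$.

Let us first fix the terminology, which follows \cite{HL16}. Given a structure $M$
and $P\subseteq M$, an element of $M$ is \emph{$P$-algebraic} if it is among the
finitely many solutions in $M$ of some first-order formula with parameters from
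$P$, and \emph{$P$-definable} if it is the only solution of such a formula. We drop
the prefix when $P$ is empty. Working in $\ZF$, we let $\OA$ be the class of
\emph{ordinal algebraic} sets, those that are $\theta$-algebraic in
$\langle V_\theta,\in\rangle$ for some ordinal $\theta$, and we let $\OD$ be the
class of \emph{ordinal definable} sets, those that are $\theta$-definable in some
$\langle V_\theta,\in\rangle$. The transitive classes $\HOA$ and $\HOD$ consist of
the sets $a$ for which the transitive closure of $\{a\}$ is included in $\OA$ and
in $\OD$, respectively.

We use two instances of the familiar principle that anything defined from ordinal
definable sets is ordinal definable. First, each member of $\OA$ belongs to a
finite set in $\OD$, namely the solution set of its formula. Second, if
$A\neq\emptyset$ and $x$ are in $\OD$, then so are $\set{b\in A\mid x\in b}$ and
$\bigcap A$.\footnote{Both can be checked straight from the definitions. If
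$\lambda>\theta$ is a limit ordinal, then the usual recursion defines $V_\theta$ in
$V_\lambda$ from $\theta$. By relativizing quantifiers to $V_\theta$, we see that
any set $\set{b\in V_\theta\mid V_\theta\vDash\varphi[b,\vec\alpha]}$, with
$\vec\alpha$ below $\theta$, is an element of $V_\lambda$ definable there from
$\theta$ and $\vec\alpha$. This gives the first assertion. The same relativization
shows that each member of $\OD$ is $\lambda$-definable in $V_\lambda$ for all
sufficiently large limit $\lambda$. Take a $\lambda$ that serves for both $A$ and
$x$. The sets $\set{b\in A\mid x\in b}$ and $\bigcap A$ lie in $V_\lambda$ and are
definable there from $A$ and $x$, which gives the second.}

\begin{theorem}[Hamkins and Leahy]\label{main}
It is provable in $\ZF$ that $$\HOA=\HOD.$$
\end{theorem}

\begin{proof}
Since $\OD\subseteq\OA$ and $\HOA$ is transitive, it suffices to prove
$\HOA\subseteq\OD$, which we do by $\in$-induction. Let $a\in\HOA$ with
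$a\subseteq\OD$, and take a finite $A\in\OD$ of least size with $a\in A$. For each
$x\in a$, the subset $\set{b\in A\mid x\in b}$ is in $\OD$ and has $a$ as a member,
so by minimality it is all of $A$. Thus $a\subseteq\bigcap A$. As $a\in A$, we
conclude that $a=\bigcap A\in\OD$.
\end{proof}

The only earlier proof known to me is the one in \cite{HL16}, which has the same
induction but a longer inductive step. There one discards the members of $A$ that
are not subsets of $\HOD$, uses the canonical well-ordering of $\HOD$ to identify
the remaining members with sets of ordinals, orders these lexicographically, and
defines $a$ as the $k$th of them. None of those steps is needed above. We never
compare two members of $A$ in an ordering, and we need not know in advance that
any member other than $a$ consists of ordinal definable sets.

The ingredients of the new proof are old. Minimizing the number of solutions is the
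standard way to show in model theory that an algebraic type is isolated. Cutting
down a finite family by membership conditions is the method of
\cite[observation 5]{HL16}, where an algebraic class is shown to be implicitly
definable by choosing, for each rival class, a parameter at which the two differ.
That is the closest precedent for our argument; here minimality and the
intersection take the place of the separating parameters. Sets of the form
$\set{b\in A\mid x\in b}$ are also familiar from the proof of Vop\v{e}nka's theorem
\cite[theorem 15.46]{Jec03}, and a minimal $A$ corresponds to an atom of his Boolean
algebra, below which the forcing is trivial.

Neither the heredity nor the finiteness in theorem \ref{main} can simply be given
up. It is consistent that $\OA\neq\OD$, by a result going back to Groszek and Laver
\cite{GL87} (see \cite[section 4]{FGH18}), and Kanovei and Lyubetsky \cite{KL21}
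show that the analogue of the theorem for countable families can fail. Our proof
uses finiteness only to obtain an ordinal definable set containing $a$ that is
minimal under inclusion. So it shows that any $a\subseteq\OD$ admitting such a
minimal set is ordinal definable.\footnote{In a nonstandard model $M\vDash\ZF$ one
may also read algebraicity externally, asking for an actual formula with ordinal
parameters and an actually finite number of solutions. The two readings can differ
\cite{FGH18}, but theorem \ref{main} covers both. An externally ordinal algebraic
element lies in $\OA^M$, by reflection. An element of $\OD^M$ is externally
definable from ordinals of $M$, namely $\theta$ and codes for its defining formula
and parameters. So the external version of $\HOA$, with transitive closures
computed in $M$, lies between $\HOD^M$ and $\HOA^M$, and these are equal.}

Because the inductive step makes no use of an ordering, it survives when the
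ordinals and nearly all the axioms are removed. Call a structure \emph{algebraic}
if all its elements are algebraic, and \emph{pointwise definable} if all its
elements are definable.

\begin{theorem}\label{extensional}
Suppose that $\langle M,E\rangle$ satisfies the axiom of extensionality and that
$P\subseteq M$. If $a$ is $P$-algebraic and every $x\E a$ is $P$-definable, then
$a$ is $P$-definable. In particular, if $E$ is well-founded and
$\langle M,E\rangle$ is algebraic, then it is pointwise definable.
\end{theorem}

\begin{proof}
Among the formulas with parameters from $P$ that hold of $a$, let $\varphi(y)$ have
the fewest solutions. If $x\E a$, then the condition $\varphi(y)\wedge x\E y$ holds
of $a$ and can be expressed with parameters from $P$, so it holds of every solution
of $\varphi$. Conversely, if $x\E y$ for every solution $y$, then $x\E a$. By
extensionality, $a$ is therefore the unique $z$ satisfying
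$$\forall x\,\bigl[\,x\E z\leftrightarrow
  \forall y\,(\varphi(y)\rightarrow x\E y)\,\bigr].$$
The last assertion follows by induction on $E$, with $P$ empty.
\end{proof}

The last assertion applies to $\langle M,\in\rangle$ for every transitive set $M$,
whatever its theory. Well-foundedness cannot be omitted, since a two-element set
with $E$ the identity relation is extensional and algebraic but has a nontrivial
automorphism. For models of $\ZF$, however, the induction can be run inside the
model, and we recover \cite[theorem 2]{HL16}. Here we do use the standard fact that
a model of $\ZF+V=\HOD$ has a well-ordering of its universe definable without
parameters \cite{MS71}.

\begin{corollary}[Hamkins and Leahy]\label{models}
If $M\vDash\ZF$ is algebraic, whether well-founded or not, then $M$ satisfies
$\ZFC+V=\HOD$ and is pointwise definable.
\end{corollary}

\begin{proof}
By reflection, $M$ satisfies $V=\OA$ and hence $V=\HOA$. Theorem \ref{main},
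applied in $M$, gives $V=\HOD$. So $M$ has a definable well-ordering and satisfies
the axiom of choice. Each element of $M$ is one of finitely many solutions of a
parameter-free formula, and it is defined as the $k$th solution in that ordering,
for some standard $k$.
\end{proof}

I do not know how much of $\ZF$ is needed for the pointwise definability in
corollary \ref{models}. Must an algebraic model of $\ZF$ without the power set
axiom be pointwise definable? What about an algebraic model of Zermelo set theory
with foundation? By theorem \ref{extensional}, any counterexample would have to be
ill-founded.

\end{document}
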